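\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[comma,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bnull}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\ind}{\mathbbm{1}}

\title{A short proof of the ergodic theorems for subcritical
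multitype Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For subcritical multitype Galton--Watson processes with immigration,
Sz\H ucs characterized the existence of a stationary distribution and of its
moments, and proved that the means of polynomially bounded functions converge
geometrically fast. We give a short, self-contained proof of these results in
full generality. The main step shows that a shifted power of a linear form
contracts in mean under branching, at every state. The argument also
identifies the best possible rate in the convergence estimate.
\end{abstract}

\section{Introduction}

A subcritical Galton--Watson population can reach a nontrivial equilibrium only
if it is fed by immigration. For a single type with positive offspring mean, an
equilibrium exists exactly when the immigration has a finite logarithmic
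moment; see \citet{heathcote66} and \citet{foster71}. \citet{quine70} and
\citet{kaplan73} treated several types under regularity conditions on the mean
matrix. \citet{szucs14} removed these conditions. He also determined which
moments of the stationary distribution are finite, and proved geometric
convergence in the corresponding weighted total variation norm. Later,
\citet{kevei21} found a simpler proof of the moment criterion. Their note does
not cover the convergence estimate or the exact criterion for existence.

Here we prove the existence criterion, the moment criterion and the convergence
estimate together. Everything rests on one bound for the process without
immigration, which comes from a derivative at zero and convexity. We need no
drift criterion or recurrence theory for Markov chains, no inequality of
Marcinkiewicz--Zygmund or Rosenthal type, and no earlier limit theorem for
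branching processes. As a supplement, we determine all rates for which the
convergence estimate is true.

\section{Main results}

We mostly keep the notation of \citet{szucs14}. Vectors are columns,
inequalities between them hold in each coordinate, and $\|\cdot\|$ is the
$\ell^1$-norm. The unit vectors of $\R^p$ are $\be_1,\dots,\be_p$, their sum is
$\bfone$, and $\Z_+=\{0,1,\dots\}$. We study the Markov chain on $\Z_+^p$ given
by
\[
\bX_n=\sum_{i=1}^p\sum_{k=1}^{X_{n-1,i}}\bxi_i(n,k)+\bfeta(n)\,,
\qquad n=1,2,\dots
\]
Here the $\bxi_i(n,k)$ are copies of an offspring vector
$\bxi_i=(\xi_{i,1},\dots,\xi_{i,p})^\top$, and the $\bfeta(n)$ are copies of an
immigration vector $\bfeta=(\eta_1,\dots,\eta_p)^\top$. These copies and
$\bX_0$ are mutually independent and take values in $\Z_+^p$. We write
$P_{\bx}$ and $E_{\bx}$ when the chain starts from $\bx$. Our standing
assumption is subcriticality: the means $M_{i,j}=E\xi_{i,j}$ are finite, and the
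matrix $\bM=(M_{i,j})$ has spectral radius $\varrho(\bM)<1$.

Draw an arrow from type $i$ to type $j$ if $M_{i,j}>0$. The entry
$M^{(n)}_{i,j}$ of $\bM^n$ is then positive exactly when a walk of length $n$
leads from $i$ to $j$. Allowing walks of length zero, and counting loops as
cycles, put
\begin{align*}
I&=\{i:\text{a walk leads from $i$ to a type lying on a cycle}\}\,,\\
J&=\{i:\text{a walk leads to $i$ from a type $j$ with $P(\eta_j>0)>0$}\}\,.
\end{align*}
The types outside $J$ are those which \emph{die out} in the terminology of
Sz\H ucs. The first statement is his Theorem~2.

\begin{theorem}\label{thm:existence}
A stationary distribution $\pi$ exists if and only if
$\sum_{k=1}^\infty P(\eta_i=k)\log k$ is finite for each $i\in I$. In that case
$\pi$ is unique.
\end{theorem}

The original proof analyses the class structure of the chain, develops
comparison results for positive recurrence, and reduces the two implications to
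the theorems of \citet{kaplan73} and \citet{foster71}. We show instead that the
single-type Borel--Cantelli argument of \citet{asmussen83} and
\citet[Section~5]{lyons95} can be adapted to any mean matrix. The results of
Sz\H ucs on the class structure (his Theorems~1 and~3) are neither used nor
reproved here.

For $\alpha>0$, let $\cF_\alpha$ consist of the functions $f:\Z_+^p\to\R$ with
$|f(\bx)|\le\|\bx\|^\alpha+1$ for all $\bx$. Put
$\cZ=\{\bx\in\Z_+^p: x_i=0\text{ for all }i\notin J\}$ and, whenever the
integrals are finite,
\[
\Delta_n(\bx)=\sup_{f\in\cF_\alpha}
\bigg|E_{\bx}f(\bX_n)-\int f\,d\pi\bigg|\,.
\]
The main result is Theorem~4 of \citet{szucs14}.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, and suppose that $\pi$ exists. The two conditions below are
equivalent:
\begin{enumerate}
\item[(i)] $\int\|\by\|^\alpha\,\pi(d\by)<\infty$;
\item[(ii)] $E\|\bfeta\|^\alpha<\infty$, and $E\|\bxi_i\|^\alpha<\infty$ for
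each $i\in J$.
\end{enumerate}
When they hold, one can choose $a_1\in(1,\infty)$ and $a_2\in(0,\infty)$ so
that
\begin{equation}\label{eq:main}
\sum_{n=0}^\infty a_1^n\Delta_n(\bx)\le a_2\big(\|\bx\|^\alpha+1\big)
\end{equation}
on $\cZ$. When $E\|\bxi_i\|^\alpha$ is finite for the types $i\notin J$ as
well, $\cZ$ can be replaced by $\Z_+^p$.
\end{theorem}

For $\alpha\le1$ the conditions on the offspring are automatic. Since
$\cF_\alpha$ contains all indicators, the two theorems show that the chain is
geometrically ergodic as soon as $\bfeta$ has a finite moment of some positive
order.

The difficulty in Theorem~\ref{thm:main} lies in the case $\alpha>1$, where the
$\alpha$-th moment of a small population may grow in one step. Both earlier
arguments therefore separate large populations from small ones.
\citet{szucs14} uses the Marcinkiewicz--Zygmund inequality to obtain a drift
for a function $(\bv^\top\bx)^\alpha+1$ outside a finite set, and then applies
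Theorem~15.0.1 of \citet{meyn09}. \citet{kevei21} handle large populations by
the law of large numbers and uniform integrability, absorb the small ones in a
recursion involving first moments, and reach general mean matrices by sampling
every $r$-th generation. We change the function of Sz\H ucs to
\[
V(\bx)=(K+\bv^\top\bx)^\alpha-K^\alpha
\]
with a large constant $K$. This function is nearly linear on small populations.
As a result, it contracts under branching at every state, and this can be
checked for one individual at a time. The moment criterion then follows by
summing a series, as in \citet{kevei21}. For \eqref{eq:main} we use the usual
coupling given by the branching property (see \citet{li20}, for example); the
elementary inequality \eqref{eq:f} below takes care of the unbounded functions.

The constant $a_1$ is left unspecified in \citet{szucs14}. Our proof yields
every admissible value.

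\begin{theorem}\label{thm:rate}
Suppose that (i) and (ii) hold and that $J\ne\emptyset$. Put
$\bM_J=(M_{i,j})_{i,j\in J}$, and let $a_1>1$. Then \eqref{eq:main} holds on
$\cZ$ with some finite $a_2$ if and only if
\[
a_1\,\varrho(\bM_J)^{\min(\alpha,1)}<1\,.
\]
If $E\|\bxi_i\|^\alpha<\infty$ for all $i$, the same is true with $\Z_+^p$ and
$\bM$ in place of $\cZ$ and $\bM_J$.
\end{theorem}

\section{Proofs}

Let $\bY_n(\bx)$, $n\in\Z_+$, be the process without immigration started from
$\bx$, so that $E\bY_n(\bx)=(\bM^n)^\top\bx$. A random starting state is always
taken independent of the offspring variables. Fix any
$\lambda\in(\varrho(\bM),1)$. We begin with the key estimate.

\begin{proposition}\label{prop:decay}
Let $\alpha>0$ and $\theta=\lambda^{\min(\alpha,1)}$. If
$E\|\bxi_i\|^\alpha<\infty$ for all $i$, then there is a finite $C_\alpha$ such
that
\[
E\|\bY_n(\bx)\|^\alpha\le C_\alpha\,\theta^n\|\bx\|^\alpha\,,
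\qquad \bx\in\Z_+^p\,,\quad n\in\Z_+\,.
\]
\end{proposition}

\begin{proof}
The series $\bv=\sum_{n=0}^\infty\lambda^{-n}\bM^n\bfone$ converges, and it
satisfies $\bv\ge\bfone$ and $\bM\bv=\lambda(\bv-\bfone)$. Since
$E\|\bY_n(\bx)\|=\bx^\top\bM^n\bfone\le\lambda^n\bv^\top\bx$, Jensen's
inequality settles the case $\alpha\le1$.

Let $\alpha>1$. For each type $i$, the function
\[
s\mapsto E(1+s\bv^\top\bxi_i)^\alpha-(1+s\lambda v_i)^\alpha\,,\qquad s\ge0\,,
\]
vanishes at $0$, where its right derivative is
$\alpha(\bM\bv)_i-\alpha\lambda v_i=-\alpha\lambda$. (We may differentiate
under the expectation because, by convexity, the difference quotients for
$s\le1$ lie between $0$ and $(1+\bv^\top\bxi_i)^\alpha$.) So the function is
negative for all small $s>0$. Putting $t=1/s$, we find $K>0$ such that
\begin{equation}\label{eq:one}
E(t+\bv^\top\bxi_i)^\alpha\le(t+\lambda v_i)^\alpha\,,
\qquad t\ge K\,,\quad i=1,\dots,p\,.
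\end{equation}

Now $\bv^\top\bY_1(\bx)$ is a sum of independent nonnegative terms, consisting
of $x_i$ copies of $\bv^\top\bxi_i$ for each $i$. Condition on all terms but
one, and apply \eqref{eq:one} with $t$ equal to $K$ plus their sum. This
replaces the remaining term by the corresponding constant $\lambda v_i>0$.
Treating each term in turn, and then using convexity, we get
\[
E\big(K+\bv^\top\bY_1(\bx)\big)^\alpha
\le(K+\lambda\bv^\top\bx)^\alpha
\le\lambda(K+\bv^\top\bx)^\alpha+(1-\lambda)K^\alpha\,.
\]
For $V(\bx)=(K+\bv^\top\bx)^\alpha-K^\alpha$ this says that
$EV(\bY_1(\bx))\le\lambda V(\bx)$, and the Markov property gives
$EV(\bY_n(\bx))\le\lambda^nV(\bx)$. It remains to note that
\[
\|\bx\|^\alpha\le V(\bx)\le(K+\|\bv\|)^\alpha\|\bx\|^\alpha\,,
\qquad\bx\in\Z_+^p\,.
\]
The first bound holds because $t\mapsto t^\alpha$ is superadditive and
$\bv\ge\bfone$. The second holds because $V(\bnull)=0$ and $\|\bx\|\ge1$ for
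$\bx\ne\bnull$.
\end{proof}

The case $\alpha=1$ needs no extra assumption, so we always have
\begin{equation}\label{eq:survival}
P\big(\bY_n(\bx)\ne\bnull\big)\le C_1\lambda^n\|\bx\|\,.
\end{equation}

Next we recall the classical series for the stationary distribution (see
\citet{quine70} and \citet[Section~2.7]{mode71}). Let $\bU_0,\bU_1,\dots$ be
independent, with $\bU_k$ distributed as $\bY_k(\bfeta)$, and put
\[
\bZ_n=\sum_{k=0}^{n-1}\bU_k\,,\qquad
\bW=\sum_{k=0}^\infty\bU_k\in(\Z_+\cup\{\infty\})^p\,.
\]
Each member of generation $n$ belongs to the family founded by $\bX_0$ or to
the family founded by one of $\bfeta(n-k)$, $k=0,\dots,n-1$. These families
evolve independently and without immigration. Hence
\begin{equation}\label{eq:split}
\bX_n\stackrel{\mathcal D}{=}\bY_n(\bX_0)+\bZ_n\,,
\qquad\text{with independent terms on the right.}
\end{equation}

\begin{proposition}\label{prop:series}
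A stationary distribution exists if and only if
$\sum_nP(\bU_n\ne\bnull)<\infty$. Any stationary distribution equals the law of
$\bW$.
\end{proposition}

\begin{proof}
The $\bU_n$ are independent and have integer coordinates. By the two
Borel--Cantelli lemmas, the series converges if and only if $\bW$ is almost
surely finite.

For any initial distribution, $P(\bY_n(\bX_0)\ne\bnull)\to0$ by
\eqref{eq:survival} and bounded convergence. As $\bZ_n$ increases to $\bW$,
\eqref{eq:split} gives $P(\bX_n=\by)\to P(\bW=\by)$ for each $\by\in\Z_+^p$.
Thus a stationary distribution must be the law of $\bW$, which is then almost
surely finite. Conversely, if $\bW$ is almost surely finite, then almost surely
$\bZ_n=\bW$ for large $n$. Put $g(\bx)=P_{\bx}(\bX_1=\by)$. For the chain
started from $\bnull$, the Markov property and \eqref{eq:split} give
$P(\bZ_{n+1}=\by)=Eg(\bZ_n)$. In the limit $P(\bW=\by)=Eg(\bW)$, so the law of
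$\bW$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
With $q_i(n)=P(\bY_n(\be_i)\ne\bnull)$ we have
\begin{equation}\label{eq:U}
P(\bU_n\ne\bnull)=E\bigg[1-\prod_{i=1}^p\big(1-q_i(n)\big)^{\eta_i}\bigg]\,.
\end{equation}
For any $b>1$, the tail-sum formula for $\log\max(\eta_i,1)$ shows that
$\sum_kP(\eta_i=k)\log k$ is finite if and only if $\sum_nP(\eta_i\ge b^n)$ is
finite.

A walk of length at least $p$ repeats a type, so it cannot start outside $I$.
Hence $q_i(n)=0$ for $i\notin I$ and $n\ge p$. Take $b\in(1,1/\lambda)$. For
$n\ge p$, \eqref{eq:U} and \eqref{eq:survival} give
\[
P(\bU_n\ne\bnull)\le\sum_{i\in I}E\min\big(1,\eta_iq_i(n)\big)
\le\sum_{i\in I}\Big[P(\eta_i\ge b^n)+C_1(b\lambda)^n\Big]\,.
\]
By Proposition~\ref{prop:series}, the condition is sufficient and $\pi$ is
unique.

Choose $\delta\in(0,1)$ such that $P(\xi_{j,k}\ge1)\ge\delta$ for every arrow
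$j\to k$. From a type $i\in I$ there are walks of every length, and following a
line of descent along such a walk shows that $q_i(n)\ge\delta^n$. Since
$(1-q)^m\le e^{-qm}$, \eqref{eq:U} gives
\[
P(\bU_n\ne\bnull)\ge(1-e^{-1})\,P(\eta_i\ge\delta^{-n})\,,\qquad i\in I\,.
\]
By Proposition~\ref{prop:series}, the condition is also necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\pi$ is the law of $\bW$. Assume (i). Since $\bW\ge\bU_0$, we have
$E\|\bfeta\|^\alpha<\infty$. If $i\in J$, then
$EU_{n,i}\ge M^{(n)}_{j,i}E\eta_j>0$ for some $j$ and $n$, so $P(W_i\ge1)>0$.
Start the chain from $\pi$. From
$\bX_1\ge\ind_{\{X_{0,i}\ge1\}}\bxi_i(1,1)$ and independence we get
$P(W_i\ge1)\,E\|\bxi_i\|^\alpha\le E\|\bW\|^\alpha<\infty$. This proves (ii).

Now assume (ii), and suppose first that $E\|\bxi_i\|^\alpha<\infty$ for all
$i$. Proposition~\ref{prop:decay} gives
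$E\|\bU_n\|^\alpha\le C_\alpha\theta^nE\|\bfeta\|^\alpha$. Hence
$E\|\bW\|^\alpha<\infty$, by Minkowski's inequality if $\alpha\ge1$ and by the
subadditivity of $t\mapsto t^\alpha$ if $\alpha<1$. This is (i).

For $f\in\cF_\alpha$ and $\by,\bz\in\Z_+^p$ we have
\begin{equation}\label{eq:f}
|f(\by+\bz)-f(\bz)|\le4(1+\|\bz\|)^\alpha\|\by\|^\alpha\,.
\end{equation}
This is trivial for $\by=\bnull$. Otherwise $\|\by\|\ge1$, so the left side is
at most $4\|\by+\bz\|^\alpha$, and $\|\by+\bz\|\le(1+\|\bz\|)\|\by\|$. Apply
\eqref{eq:f} to the independent vectors $\bY_n(\bx)$ and $\bZ_n$ of
\eqref{eq:split}. As $\bZ_n\le\bW$, Proposition~\ref{prop:decay} shows that
both means below are finite and that
\[
\big|E_{\bx}f(\bX_n)-Ef(\bZ_n)\big|\le D\theta^n\|\bx\|^\alpha\,,
\qquad D=4C_\alpha E(1+\|\bW\|)^\alpha<\infty\,.
\]
Integrating in $\bx$ with respect to the stationary distribution, we get
$|\int f\,d\pi-Ef(\bZ_n)|\le D\theta^nE\|\bW\|^\alpha$. Therefore
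\[
\Delta_n(\bx)\le D\theta^n\big(\|\bx\|^\alpha+E\|\bW\|^\alpha\big)\,,
\]
and \eqref{eq:main} holds on $\Z_+^p$ for every $a_1\in(1,1/\theta)$, with a
suitable $a_2$.

Finally, assume (ii) alone. There is no immigration outside $J$, and no arrow
leaves $J$. So the chain started in $\cZ$ stays there, and $\bW\in\cZ$ almost
surely. If $J=\emptyset$, then $\cZ=\{\bnull\}$ and the claims are trivial.
Otherwise, the chain on $\cZ$ is a Galton--Watson process with set of types
$J$, stationary distribution $\pi$ and mean matrix $\bM_J$. It is subcritical,
because $\bM$ is block triangular with $\bM_J$ as a diagonal block. All its
offspring vectors have finite moments of order $\alpha$, so the case already
proved gives (i), and \eqref{eq:main} on $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By the restriction to $J$ just described, it is enough to prove the statement
about $\Z_+^p$ and $\bM$. The condition is sufficient, because $\lambda$ can be
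taken arbitrarily close to $\varrho(\bM)$ in the preceding proof.

Conversely, assume \eqref{eq:main}. The number $m_n=E\|\bY_n(\bfone)\|$ is the
sum of the entries of $\bM^n$, so $m_n\ge\varrho(\bM)^n$. It therefore suffices
to show that $\sum_na_1^nm_n^{\min(\alpha,1)}$ is finite. If $\alpha\ge1$, then
\eqref{eq:split} with $f(\by)=\|\by\|$ gives
$m_n\le\Delta_n(\bfone)+\Delta_n(\bnull)$, and we are done. If $\alpha<1$, take
$f(\by)=\|\by\|^\alpha$. The vector $\bY_n(N\bfone)$ is a sum of $N$
independent copies of $\bY_n(\bfone)$, so \eqref{eq:split}, the law of large
numbers and Fatou's lemma give
\[
\liminf_{N\to\infty}N^{-\alpha}\Delta_n(N\bfone)
\ge\liminf_{N\to\infty}E\big\|N^{-1}\bY_n(N\bfone)\big\|^\alpha
\ge m_n^\alpha\,.
\]
Put $\bx=N\bfone$ in \eqref{eq:main}, divide by $N^\alpha$ and let
$N\to\infty$. Fatou's lemma for series yields
$\sum_na_1^nm_n^\alpha\le a_2p^\alpha<\infty$.
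\end{proof}

Two ingredients of Proposition~\ref{prop:decay} have precedents outside
branching theory. The quantities $E(1+s\zeta)^\alpha$ are the basis of the
moment estimates of \citet{latala97} for sums of independent variables.
Replacing summands one at a time, using an inequality valid for all relevant
values of the others, is also a familiar device; \citet{samuelson63} applies it
to repeated bets.

\end{document}
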